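\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\f}{\bm f}
\newcommand{\e}{\bm e}
\newcommand{\uu}{\bm u}
\newcommand{\T}{\bm T}
\newcommand{\A}{\bm{\mathcal A}}
\newcommand{\LL}{\bm{\mathcal L}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hyp}[theorem]{Hypotheses}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks
\numberwithin{equation}{section}

\title[Kernel estimates via a comparison principle]{Kernel estimates for parabolic systems with unbounded coefficients via a comparison principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

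\begin{document}

\begin{abstract}
We give a short proof of the weighted pointwise bounds of Addona, Lorenzi and Porfido for the transition kernels of weakly coupled parabolic systems with unbounded coefficients. The bounds follow from a comparison principle which tolerates a small integrable error in the data and is proved by differentiating one integral. Neither an approximation of the semigroup nor an iteration is needed, and three of the eight original structural conditions are not used.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with upper bounds for the kernels $p_{hk}$ of the semigroup $(\T(t))$ associated with the elliptic operator which acts on $\f:\R^d\to\R^m$ by
\begin{equation}\label{op}
(\A\f)_h=\dv(Q^h\nabla f_h)+\langle b^h,\nabla f_h\rangle-\sum_{k=1}^mv_{hk}f_k,\qquad h=1,\ldots,m.
\end{equation}
All the coefficients may be unbounded, each equation has its own diffusion matrix, and the off-diagonal entries of $V=(v_{hk})$ may have either sign.

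For a single equation, weighted kernel bounds have been derived from Lyapunov functions in \cite{ALR,MPR,Spina} when the diffusion is bounded, and in \cite{KLR,Sha} when it is not. These proofs have two parts. One first shows that Lyapunov functions are integrable against the kernel. One then regards the kernel as a solution of the Fokker--Planck equation and turns integrability into boundedness, by an estimate of De Giorgi type or, in \cite{Sha}, by Moser's iteration.

Addona, Lorenzi and Porfido \cite[Theorem 4.3]{ALP} carried out this programme for the system \eqref{op}, and we know of no other proof of their theorem. They obtain the integrability of the Lyapunov functions by truncating both these functions and the operator. They then pass to Dirichlet problems on balls, localize the corresponding kernels and apply the $L^\infty$ estimate of \cite[Theorem 3.7]{KLR}. This produces thirteen terms, which are estimated separately and absorbed through a polynomial inequality.

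Here we prove the same theorem without either of the two parts. We work directly with the bounded classical solution $\uu(t,\cdot)=\T(\tau-t)\f$ and compare it with an explicit supersolution $Z$, built from the Lyapunov functions. For a weight $W$ and a suitable convex function $\Phi$ of linear growth, the quantity
\[
E(t)=\sum_{k=1}^m\int_{\R^d}\Phi\bigg(\frac{(|u_k|-Z)^+}{W}\bigg)dy
\]
is nondecreasing as long as it is small. Hence, if $\f/W(\tau,\cdot)$ is small in $L^1$, then $E(0)$ is small. Letting $W(0,\cdot)$ tend to zero forces $|(\T(\tau)\f)_k|\le Z(0,\cdot)$, and this is the kernel estimate in dual form. Apart from the existence of the semigroup, the argument uses only the Gagliardo--Nirenberg inequality. It needs no growth bound on $|Q^h|$, on the derivatives of $Q^h$ or on the second derivatives of the weight.

Several ingredients are borrowed. Testing with a positive part is Stampacchia's truncation method, and the use of a differential inequality to bound a kernel goes back to Nash \cite{Nash}. Test functions like our $\Phi'$, combined with the Gagliardo--Nirenberg inequality, come from the theory of equations with $L^1$ data \cite{BDGO,BG}. Related truncation arguments yield smoothing estimates in \cite{Porzio} and comparison results in \cite{LM}. The auxiliary operator $\A^P$ is taken from \cite{AL}, and an expression similar to our $\Lambda_\zeta$ appears in \cite[Lemma 3.2]{Sha}. What we have not found in the literature is the comparison principle in Theorem \ref{thm:comp} and its use for kernel estimates.

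Section \ref{sec:prel} contains the assumptions and an elementary lemma. The comparison principle is proved in Section \ref{sec:comp}, and the kernel estimates are deduced from it in Section \ref{sec:ker}. Section \ref{sec:ex} gives an example. The theorem of \cite{ALP} also asserts that the kernels are locally regular. We prove this in the Appendix, combining the comparison principle with the difference quotient argument of \cite[Lemma 3.1]{MPR}, on which \cite{ALP} relies as well.

\smallskip

\paragraph{\bf Notation.}
Functions with values in $\R^m$ are written in bold, and $\e_1,\ldots,\e_m$ is the standard basis of $\R^m$. We set $|\uu|=(|u_1|,\ldots,|u_m|)$ and $\|\uu\|_\infty=\max_k\|u_k\|_\infty$. For the scalar functions $\varphi$, $\nu$ and $Z$, the bold letter stands for the vector with $m$ equal components. The subscripts $b$ and $c$ in function spaces mean bounded and compactly supported.

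We write $R(a,b)=(a,b)\times\R^d$ and $R_n(a,b)=(a,b)\times\{|y|<n\}$. On such cylinders, $W^{0,1}_r$ and $W^{1,2}_r$ are the parabolic Sobolev spaces, and $\mathcal H^{r,1}$ consists of the functions $u\in W^{0,1}_r$ with $D_tu\in(W^{0,1}_{r'})'$, where $r'=r/(r-1)$. Finally, $X_\tau=C([0,\tau]\times\R^d)\cap C^{1,2}(R(0,\tau))$.

\section{Main assumptions and preliminary results}\label{sec:prel}
Set $v^P_{hh}=v_{hh}$ and $v^P_{hk}=-|v_{hk}|$ for $h\ne k$. Let $\A^P$ be the operator \eqref{op} with $v_{hk}^P$ in place of $v_{hk}$, and let $\LL=D_t+\A^P$. The following conditions, which are \cite[Hypotheses 2.1]{ALP}, are in force in the whole paper.

\begin{hyp}\label{hyp:base}
\begin{enumerate}[\rm(i)]
\item For some $\alpha\in(0,1)$, the matrices $Q^h$ are symmetric and of class $C^{1+\alpha}_{\rm loc}(\R^d)$, and $b^h$ and $V$ are of class $C^\alpha_{\rm loc}(\R^d)$;
\item $Q^h\ge\eta_h^0I$ in $\R^d$ for some positive constants $\eta^0_1,\ldots,\eta^0_m$;
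\item $\A^P\bm\varphi\le\lambda\bm\varphi$ for some $\lambda\ge0$ and some positive $\varphi\in C^2(\R^d)$ which tends to $\infty$ at infinity;
\item $\sum_{k}v^P_{hk}\ge M$ in $\R^d$ for some $M\in\R$ and every $h$.
\end{enumerate}
\end{hyp}

We set $\eta=\min_h\eta^0_h$ and note that, by (iii),
\begin{equation}\label{strict}
\LL\big(e^{-(\lambda+1)t}\bm\varphi\big)\le-e^{-(\lambda+1)t}\bm\varphi .
\end{equation}

\subsection{The semigroup and its kernels}
For $\f\in C_b(\R^d)$, the problem $D_t\uu=\A\uu$, $\uu(0,\cdot)=\f$, has exactly one solution which, for every $\tau>0$, belongs to $X_\tau$ and is bounded in $[0,\tau]\times\R^d$. The formula $\T(t)\f=\uu(t,\cdot)$ defines a semigroup, and $\|\T(t)\f\|_\infty\le e^{-Mt}\|\f\|_\infty$. This is \cite[Proposition 2.4]{AL}, and it is how $(\T(t))$ is defined in \cite{ALP}. (The irreducibility condition assumed in \cite{AL} plays no role in this result; see \cite[Remark 2.6]{ALP}.) The transition kernels are the finite signed Borel measures determined by
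\[
(\T(t)(f\e_k))_h(x)=\int_{\R^d}f(y)\,p_{hk}(t,x,dy),\qquad f\in C_c(\R^d).
\]

\subsection{Some inequalities}
Fix $s>d+2$ and set
\[
\gamma=\frac{s-d-2}{d(s-1)}\in(0,1),\qquad p=\frac{2}{1-\gamma},\qquad q=2+\frac{2p}{d}.
\]
The number $\gamma$ is chosen so that
\begin{equation}\label{exp}
\frac{(1+\gamma)s}{s-2}=1-\gamma+\frac2d=\frac qp .
\end{equation}
The Gagliardo--Nirenberg inequality \cite{Nir}, with interpolation parameter $2/q$, states that
\begin{equation}\label{GN}
\int_{\R^d}|z|^qdy\le c(d,p)\bigg(\int_{\R^d}|z|^pdy\bigg)^{\frac2d}\int_{\R^d}|\nabla z|^2dy
\end{equation}
for every compactly supported Lipschitz function $z$. For $r\ge0$ we define the increasing functions
\[
\Phi(r)=\int_0^r\big(1-(1+\sigma)^{-\gamma}\big)d\sigma,\qquad N(r)=(1+r)^{1+\gamma}-1,\qquad\Theta(r)=(1+r)^{\frac1p}-1 .
\]

\begin{lemma}\label{lem:el}
For every $r\ge0$, $F\ge1$ and $K>0$:
\begin{enumerate}[\rm(i)]
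\item $0\le r\Phi''(r)\le\Phi'(r)\le1$;
\item $r\le N(r)$ and $\gamma\Phi'(r)\le N(r)\Phi''(r)$;
\item $\gamma\Theta'(r)^2\le\Phi''(r)$ and $\Theta(r)^p\le c(d,s)\Phi(r)$;
\item $KFN(r)-F^{s/2}\le c(d,s,K)\Theta(r)^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (i) holds because $\Phi'$ is concave and increases from $0$ to $1$. Since $\Phi''(r)=\gamma(1+r)^{-1-\gamma}$, we have $\gamma\Phi'(r)/\Phi''(r)=N(r)-r$ and $\Phi''=\gamma p^2(\Theta')^2$. These identities give (ii) and the first half of (iii). The second half follows because $\Theta^p/\Phi$ tends to $0$ at the origin, as $p>2$, and to $1$ at infinity.

If the left-hand side of (iv) is positive, then $1\le F<(KN(r))^{2/(s-2)}$. In this case $N(r)>1/K$, and the left-hand side is at most $(KN(r))^{s/(s-2)}$. By \eqref{exp}, the ratio $N^{s/(s-2)}/\Theta^q$ tends to $1$ at infinity, so it is bounded on $\{N\ge1/K\}$.
\end{proof}

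\section{A comparison principle}\label{sec:comp}
Fix $\tau>0$. To a nonnegative function $\zeta\in C^1([0,\tau]\times\R^d)$ we associate
\[
\Lambda_\zeta=\zeta|D_t\zeta|+\max_k\langle Q^k\nabla\zeta,\nabla\zeta\rangle+\zeta^2\Big(1+\max_k|b^k|^2+\max_{j,k}|v_{kj}|\Big).
\]
We denote by $\mathcal Z_\tau$ the set of nonnegative functions which are finite sums of products $\beta(t)\nu(t,y)$, with $\beta$ absolutely continuous in $[0,\tau]$ and $\nu\in X_\tau$. Differential inequalities involving such functions are understood to hold for almost every $t\in(0,\tau)$ and every $y$.

\begin{theorem}\label{thm:comp}
There exists $\kappa>0$, depending only on $\eta$, $m$, $d$ and $s$, with the following property. Let $\uu\in X_\tau$ be bounded, let $Z\in\mathcal Z_\tau$ and let $0\le\zeta\in C^1([0,\tau]\times\R^d)$ vanish at $t=0$. Suppose that, for $k=1,\ldots,m$,
\begin{gather}
|(D_t\uu+\A\uu)_k|+(\LL\bm Z)_k+\Lambda_\zeta^{s/2}\le0\quad\text{in }R(0,\tau),\label{super}\\
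|u_k(\tau,\cdot)|\le Z(\tau,\cdot)+\zeta(\tau,\cdot)^s|f|\quad\text{in }\R^d,\label{final}
\end{gather}
where $\|f\|_{L^1(\R^d)}\le\kappa$. Then $|u_k(0,\cdot)|\le Z(0,\cdot)$ in $\R^d$ for every $k$.
\end{theorem}

For $\zeta=0$ this is the usual comparison principle, with time reversed.

\begin{proof}
The constants $c$, $c_*$ and $K$ below depend only on $\eta$, $m$, $d$ and $s$, and $c$ may change at each occurrence. We write $|\xi|_k^2=\langle Q^k\xi,\xi\rangle$, so that $\eta|\xi|^2\le|\xi|_k^2$.

{\it Step 1: the inequality satisfied by $|\uu|-\bm Z$.} It suffices to prove the assertion with $Z+\delta e^{-(\lambda+1)t}\varphi$ in place of $Z$, for every $\delta>0$. By \eqref{strict}, we may thus assume that $Z>0$, that the set $S=\{\max_k|u_k|\ge Z\}\subset[0,\tau]\times\R^d$ is compact, and that the left-hand side of \eqref{super} is bounded above by a negative constant. Since $\Lambda_{\zeta+\varepsilon}\to\Lambda_\zeta$ uniformly on $S$ as $\varepsilon\to0$, inequality \eqref{super} holds on $S$ with $\Lambda_{\zeta+\varepsilon}$ in place of $\Lambda_\zeta$ for all small $\varepsilon>0$. For such $\varepsilon$ we set
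\[
W=(\zeta+\varepsilon)^s,\qquad\xi=\frac{\nabla W}{W},\qquad F=\frac{\Lambda_{\zeta+\varepsilon}}{(\zeta+\varepsilon)^2}\ge1 .
\]
Then $\Lambda_{\zeta+\varepsilon}^{s/2}=WF^{s/2}$ and
\begin{equation}\label{coef}
|D_tW|\le sFW,\qquad|\xi|_k^2\le s^2F,\qquad|b^k|^2\le F,\qquad|v_{kj}|\le F .
\end{equation}
Let $\bm U=|\uu|-\bm Z$, $\psi_k=U_k^+/W$ and $\psi=\max_k\psi_k$. On the set $\{\psi_k>0\}\subset S$ the function $u_k$ does not vanish, and the definition of $v^P_{kj}$ gives $(\LL|\uu|)_k\ge{\rm sgn}(u_k)(D_t\uu+\A\uu)_k$. Hence $(\LL\bm U)_k\ge WF^{s/2}$ there. On the same set, $-\sum_jv^P_{kj}U_j\le\sum_j|v_{kj}|U_j^+\le mFW\psi$. Therefore
\begin{equation}\label{sub}
-D_tU_k\le\dv(Q^k\nabla U_k)+\langle b^k,\nabla U_k\rangle+W\big(mF\psi-F^{s/2}\big)\quad\text{on }\{\psi_k>0\}.
\end{equation}

{\it Step 2: a differential inequality.} Since $S$ is compact and $r\mapsto\Phi(r^+)$ is of class $C^1$, the function
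\[
E(t)=\sum_{k=1}^m\int_{\R^d}\Phi(\psi_k(t,y))\,dy
\]
is continuous in $[0,\tau]$ and locally absolutely continuous in $(0,\tau)$, with
\[
-E'=\sum_{k=1}^m\int_{\{\psi_k>0\}}\frac{\Phi'(\psi_k)}{W}\big(-D_tU_k+\psi_kD_tW\big)dy .
\]
We insert \eqref{sub} and integrate the divergence term by parts. This is legitimate: for fixed $t$, the function $\Phi'(\psi_k)/W$ is Lipschitz and compactly supported, and $U_k$ is of class $C^2$ near its support, on which $|u_k|\ge Z>0$. Write $\Phi'$ and $\Phi''$ for $\Phi'(\psi_k)$ and $\Phi''(\psi_k)$. On $\{\psi_k>0\}$ we have
\[
\nabla U_k=W(\nabla\psi_k+\psi_k\xi),\qquad\nabla(\Phi'/W)=(\Phi''\nabla\psi_k-\Phi'\xi)/W,
\]
while $\Phi'$ and $\nabla\psi_k$ vanish almost everywhere outside this set. We obtain $-E'\le\sum_k\int_{\R^d}I_k\,dy$, where
\begin{align*}
I_k={}&-\Phi''|\nabla\psi_k|_k^2+(\Phi'-\psi_k\Phi'')\langle Q^k\nabla\psi_k,\xi\rangle+\Phi'\langle b^k,\nabla\psi_k\rangle\\
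&+\Phi'\Big[\psi_k\Big(|\xi|_k^2+\langle b^k,\xi\rangle+\frac{D_tW}{W}\Big)+mF\psi-F^{s/2}\Big].
\end{align*}
Set $z_k=\Theta(\psi_k)$. Then
\begin{align*}
I_k&\le-\Phi''|\nabla\psi_k|_k^2+c\,\Phi'F^{1/2}|\nabla\psi_k|_k+\Phi'\big[cF\psi-F^{s/2}\big]\\
&\le-\tfrac12\Phi''|\nabla\psi_k|_k^2+\Phi'\big[cF(\Phi'/\Phi''+\psi)-F^{s/2}\big]\\
&\le-\tfrac12\Phi''|\nabla\psi_k|_k^2+\Phi'\big[KFN(\psi)-F^{s/2}\big]\\
&\le-\frac{\gamma\eta}{2}|\nabla z_k|^2+c\sum_{j=1}^mz_j^q .
\end{align*}
The first line follows from \eqref{coef} and Lemma \ref{lem:el}(i), the second from Young's inequality, the third from Lemma \ref{lem:el}(ii), and the last from Lemma \ref{lem:el}(iii), (iv) and $0\le\Phi'\le1$. Lemma \ref{lem:el}(iii) also gives $\int_{\R^d}z_j^p\,dy\le cE$. Hence, by \eqref{GN},
\begin{equation}\label{ode}
E'\ge\Big(\frac{\gamma\eta}{2}-c_*E^{2/d}\Big)\sum_{k=1}^m\int_{\R^d}|\nabla z_k|^2dy\qquad\text{a.e. in }(0,\tau).
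\end{equation}

{\it Step 3: conclusion.} Let $E_*=(\gamma\eta/(2c_*))^{d/2}$ and $\kappa=E_*/(2m)$. By \eqref{final}, $\psi_k(\tau,\cdot)\le|f|$. Since $\Phi(r)\le r$, it follows that $E(\tau)\le m\kappa<E_*$. Suppose that $E$ takes the value $E_*$, and let $t_*$ be the last time at which it does. By \eqref{ode}, $E$ is nondecreasing in $[t_*,\tau]$, so that $E(t_*)\le E(\tau)<E_*$, a contradiction. Hence $E(0)<E_*$. As $W(0,\cdot)=\varepsilon^s$, this reads
\[
\sum_{k=1}^m\int_{\R^d}\Phi\big(\varepsilon^{-s}U_k^+(0,y)\big)dy<E_* .
\]
The functions $U_k$ are continuous and independent of $\varepsilon$, and $\Phi$ tends to $\infty$ at infinity. Letting $\varepsilon\to0$, we conclude that $U_k^+(0,\cdot)=0$.
\end{proof}

\begin{corollary}\label{cor:ker}
Let $Z$ and $\zeta$ belong to the classes in Theorem $\ref{thm:comp}$, and suppose that $(\LL\bm Z)_j\le-\Lambda_\zeta^{s/2}$ for every $j$. Then, for all $x\in\R^d$, $f\in C_c(\R^d)$ and $h,k=1,\ldots,m$,
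\[
\bigg|\int_{\R^d}\zeta(\tau,y)^sf(y)\,p_{hk}(\tau,x,dy)\bigg|\le\kappa^{-1}Z(0,x)\|f\|_{L^1(\R^d)} .
\]
\end{corollary}

\begin{proof}
By homogeneity we may assume that $\|f\|_{L^1(\R^d)}=\kappa$. Now apply Theorem \ref{thm:comp} to $\uu(t,\cdot)=\T(\tau-t)(\zeta(\tau,\cdot)^sf\e_k)$.
\end{proof}

\section{Kernel estimates}\label{sec:ker}
The next result, proved in the Appendix, gives a meaning to the kernels at every point. It is not needed if one only wants the estimate for almost every $y$.

\begin{proposition}\label{prop:reg}
For every $x\in\R^d$ and $h,k=1,\ldots,m$, there is a continuous function $p_{hk}(\cdot,x,\cdot)$ on $R(0,\infty)$ such that $p_{hk}(t,x,dy)=p_{hk}(t,x,y)dy$ for all $t>0$. It belongs to $\mathcal H^{r,1}(R_n(a,b))$ for all $r\in(1,\infty)$, $n\in\N$ and $0<a<b<\infty$.
\end{proposition}

We recall the remaining notions from \cite{ALP}.

\begin{definition}
Let $T>0$, $\nu\in X_T$ and $g\in L^1(0,T)$. Then $\bm\nu$ is a time-dependent Lyapunov function with respect to $\varphi$ and $g$ if $\nu\le\varphi$, $\LL\bm\nu\le g\bm\nu$ in $R(0,T)$, and $\nu(t,y)\to\infty$ as $|y|\to\infty$, locally uniformly in $t\in(0,T]$.
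\end{definition}

\begin{hyp}\label{hyp:w}
Let $0<a_0<b_0<T$ and $s>d+2$. For $i=1,2$, $\bm\nu_i$ is a time-dependent Lyapunov function with respect to $\varphi$ and $g_i$, and $\nu_1\le\nu_2$. The weight $1\le w\in C^{1,2}(R(0,T))$ and the nonnegative constants $c_j$ satisfy
\begin{gather*}
w\le c_1^{\frac s2}\nu_1,\qquad|Q^h\nabla w|\le c_2w^{\frac{s-1}{s}}\nu_1^{\frac1s},\qquad|D_tw|\le c_4w^{\frac{s-2}{s}}\nu_1^{\frac2s},\\
|V^h|\le c_5w^{-\frac2s}\nu_2^{\frac2s},\qquad|b^h|\le c_6w^{-\frac1s}\nu_2^{\frac1s}
\end{gather*}
in $[a_0,b_0]\times\R^d$ for every $h$. Here $V^1,\ldots,V^m$ are the columns of $V$.
\end{hyp}

These are \cite[Hypotheses 4.2]{ALP} without conditions (iii), (vii) and (viii), which bound $\dv(Q^h\nabla w)$, $Q^h$ and some derivatives of $Q^h$ in terms of further constants $c_3$, $c_7$ and $c_8$.

\begin{remark}\label{rem:pos}
Lyapunov functions are usually required to be nonnegative. Here this holds automatically in $[0,b_0]\times\R^d$. Indeed, $\mu(t)=\min_y\nu_i(t,y)$ is positive in $[a_0,b_0]$, since $w\ge1$. For $t$ in an interval $[t_0,a_0]$ with $t_0>0$, the minimum points stay in a fixed ball, so $\mu$ is Lipschitz there. Evaluating $(\LL\bm\nu_i)_1\le g_i\nu_i$ at these points gives $\mu'\le(|g_i|+c)|\mu|$ almost everywhere, for some constant $c$. Gronwall's lemma, applied to $\mu^+$, shows that $\mu(t_0)>0$.
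\end{remark}

For $a\in(a_0,b_0)$ we set $G_i(t)=\int_0^tg_i(\sigma)d\sigma$ and
\begin{gather*}
A_1=c_1^{\frac s2}+\frac{c_1^{\frac s2}}{(a-a_0)^{\frac s2}}+c_2^s+c_4^{\frac s2},\qquad A_2=c_5^{\frac s2}+c_6^s,\\
\mathscr K_a(x)=\sum_{i=1}^2A_i\,\nu_i(0,x)\int_{a_0}^{b_0}e^{G_i(t)}dt .
\end{gather*}

\begin{theorem}\label{thm:main}
Assume Hypotheses $\ref{hyp:base}$ and $\ref{hyp:w}$. Then $p_{hk}(\cdot,x,\cdot)\in\mathcal H^{r,1}(R_n(a,b))$ for all $h$, $k$, $x$, $n$, all $r\in(1,\infty)$ and all $0<a<b<\infty$. Moreover, there is a constant $C=C(\eta,m,d,s)$ such that
\begin{equation}\label{main}
w(t,y)\sum_{k=1}^m|p_{hk}(t,x,y)|\le C\mathscr K_a(x)
\end{equation}
for all $a\in(a_0,b_0)$, $t\in[a,b_0]$, $x,y\in\R^d$ and $h=1,\ldots,m$.
\end{theorem}

\begin{proof}
The first assertion is contained in Proposition \ref{prop:reg}. To prove \eqref{main}, fix $\tau\in[a,b_0]$. Take $\vartheta\in C^1(\R)$ with $0\le\vartheta\le1$ and $|\vartheta'|\le2/(a-a_0)$, equal to $0$ in $(-\infty,a_0]$ and to $1$ in $[a,\infty)$. Let $\zeta=\vartheta w^{1/s}$, which vanishes for $t\le a_0$. In $[a_0,\tau]\times\R^d$, Hypotheses \ref{hyp:w} give
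\begin{gather*}
\zeta^2\le c_1\nu_1^{\frac2s},\qquad\zeta|D_t\zeta|\le\Big(\frac{2c_1}{a-a_0}+c_4\Big)\nu_1^{\frac2s},\qquad\langle Q^k\nabla\zeta,\nabla\zeta\rangle\le\frac{|Q^k\nabla\zeta|^2}{\eta}\le\frac{c_2^2}{\eta}\nu_1^{\frac2s},\\
\zeta^2|b^k|^2\le c_6^2\nu_2^{\frac2s},\qquad\zeta^2|v_{kj}|\le c_5\nu_2^{\frac2s}.
\end{gather*}
Hence $\Lambda_\zeta^{s/2}\le C_0\chi_{[a_0,\tau]}(t)(A_1\nu_1+A_2\nu_2)$ in $[0,\tau]\times\R^d$, with $C_0=C_0(\eta,s)$. Define
\[
Z=C_0(A_1\beta_1\nu_1+A_2\beta_2\nu_2),\qquad\beta_i(t)=e^{-G_i(t)}\int_{\max\{t,a_0\}}^\tau e^{G_i(\sigma)}d\sigma .
\]
By Remark \ref{rem:pos}, $Z\in\mathcal Z_\tau$ and $Z(0,\cdot)\le C_0\mathscr K_a$. Since $\beta_i\ge0$ and $\beta_i'=-g_i\beta_i-\chi_{[a_0,\tau]}$, we have $\LL(\beta_i\bm\nu_i)\le-\chi_{[a_0,\tau]}\bm\nu_i$. Thus $(\LL\bm Z)_j\le-\Lambda_\zeta^{s/2}$ for every $j$. As $\zeta(\tau,\cdot)^s=w(\tau,\cdot)$, Corollary \ref{cor:ker} yields
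\[
w(\tau,y)|p_{hk}(\tau,x,y)|\le\kappa^{-1}C_0\mathscr K_a(x)
\]
for almost every $y$, and for every $y$ by continuity. Summing over $k$ gives \eqref{main} with $C=mC_0/\kappa$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 4.3]{ALP}. There, \eqref{main} is stated for $t\in(a,b)$, where $a<b<b_0$, with a function $\mathscr H_{a,b}$ in place of $\mathscr K_a$. This function is obtained from $\mathscr K_a$ by replacing $a-a_0$ with $\min\{a-a_0,b_0-b\}$ and adding
\[
c_3^{\frac s2}+c_1^{\frac s4}c_2^{\frac s2}+c_1^{\frac s4}c_7^{\frac s2}+c_7^s+c_8^{\frac s2}\ \text{ to }A_1,\qquad c_1^{\frac s4}c_6^{\frac s2}+c_2^{\frac s2}c_6^{\frac s2}\ \text{ to }A_2 .
\]
Hence $\mathscr K_a\le\mathscr H_{a,b}$. As in \cite{ALP}, the constant $C$ is determined by $d$, $s$ and the $m$-tuple $(\eta^0_1,\ldots,\eta^0_m)$.
\end{remark}

\section{An example}\label{sec:ex}
Since no bound on $|Q^k|$ is required, the diffusion may grow arbitrarily fast in the directions orthogonal to $\nabla w$. Let $d\ge2$ and $Y=1+|y|^2$. Take any constant matrix $V$ and
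\[
Q^k(y)=\theta_kI+\omega_k(y)(|y|^2I-y\otimes y),\qquad b^k(y)=-Yy,
\]
where $\theta_k>0$ are constants and $0\le\omega_k\in C^{1+\alpha}_{\rm loc}(\R^d)$. Choose $T=1$, $\varphi=e^{2Y}$, $w=e^{t^2Y}$ and $\nu_1=\nu_2=w^2$. Since $Q^k(y)y=\theta_ky$, we find
\[
(\A^P\bm\varphi)_k\le(cY-4Y^2)\varphi,\qquad(\LL\bm\nu_1)_k\le\big(c(1+tY)-4t^2Y^2\big)\nu_1,
\]
where, here and below, $c$ does not depend on the functions $\omega_k$. So Hypotheses \ref{hyp:base} and \ref{hyp:w} hold with constant $g_i$, $c_1=1$, $c_2=c_5=c$, $c_4=ca_0^{-1}$ and $c_6=ca_0^{-3}$. Taking $a_0=t/2$, $a=3t/4$ and $b_0=t$, we obtain
\[
|p_{hk}(t,x,y)|\le c\,t^{1-3s}e^{-t^2(1+|y|^2)},\qquad t\in(0,1),\ x,y\in\R^d.
\]
For these $w$ and $\nu_1$, the condition $|Q^k|\le c_7(\nu_1/w)^{1/s}$ of \cite{ALP} fails if, for instance, $\omega_k(y)=e^{|y|^4}$.

\section{Appendix}
We prove Proposition \ref{prop:reg}. We use the following classical fact (see \cite[Chapter 5]{Kry} or \cite[Chapter IV, \S9]{LSU}). Let $Q$ be a symmetric, bounded, Lipschitz and uniformly positive definite matrix function on $\R^d$, and let $L>0$ and $r\in(1,\infty)$. Then for every $g\in L^{r'}(R(0,L))$ there exists $\psi\in W^{1,2}_{r'}(R(0,L))$ such that
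\begin{equation}\label{CZ}
P\psi:=D_t\psi+{\rm Tr}(QD^2\psi)=g,\qquad\|\psi\|_{W^{1,2}_{r'}}\le c\|g\|_{L^{r'}},
\end{equation}
with $c$ independent of $g$.

\begin{proof}[Proof of Proposition $\ref{prop:reg}$]
Fix $x$, $h$ and any $s>d+2$.

{\it Step 1: local boundedness.} Given a compact set $S\subset R(0,\infty)$, take $0\le\zeta\in C_c^\infty(R(0,\infty))$ equal to $1$ on $S$. Let $Z=Ke^{-(\lambda+1)t}\varphi$, with $K$ so large that $Z\ge\Lambda_\zeta^{s/2}$. By \eqref{strict}, Corollary \ref{cor:ker} applies for every $\tau>0$. For continuous $\psi$ supported in $S$, it gives
\[
\bigg|\int_0^\infty dt\int_{\R^d}\psi(t,y)\,p_{hk}(t,x,dy)\bigg|\le\kappa^{-1}K\varphi(x)\|\psi\|_{L^1(S)},
\]
the inner integral being continuous in $t$. Hence the measure $p_{hk}(t,x,dy)dt$ has a density $\rho_k\in L^\infty_{\rm loc}(R(0,\infty))$.

{\it Step 2: the equation for $\rho_k$.} Let $\f,\bm g\in C_c^\infty(\R^d)$, $\tau>0$ and $K_\tau=\|\A\f-\bm g\|_\infty+\tau\|\A\bm g\|_\infty$. By Hypothesis \ref{hyp:base}(iv), Theorem \ref{thm:comp} applies with $\zeta=0$,
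\[
\uu(\tau-t,\cdot)=\T(t)\f-\f-t\bm g,\qquad Z(\tau-t,\cdot)=K_\tau te^{|M|t}.
\]
It gives $\|\tau^{-1}(\T(\tau)\f-\f)-\bm g\|_\infty\le K_\tau e^{|M|\tau}$. Since $\bm g$ can be chosen uniformly close to $\A\f\in C_c(\R^d)$, it follows that $\tau^{-1}(\T(\tau)\f-\f)\to\A\f$ uniformly as $\tau\to0$. By the semigroup law, the continuous function $t\mapsto(\T(t)\f)_h(x)$ has the continuous right derivative $(\T(t)\A\f)_h(x)$, so it is of class $C^1$. Taking $\f=f\e_k$, we obtain
\begin{equation}\label{FP}
\int_{R(0,\infty)}\Big[\rho_k\big(D_t\psi+\dv(Q^k\nabla\psi)+\langle b^k,\nabla\psi\rangle\big)-\sum_{j=1}^mv_{jk}\rho_j\psi\Big]dt\,dy=0
\end{equation}
for $\psi(t,y)=\theta(t)f(y)$ with $\theta\in C_c^\infty((0,\infty))$. By linearity and density, \eqref{FP} holds for every $\psi\in C_c^\infty(R(0,\infty))$.

{\it Step 3: Sobolev regularity.} This step follows \cite[Lemma 3.1]{MPR}. Fix $L>0$, $r\in(1,\infty)$ and $\vartheta\in C_c^\infty(R(0,L))$, and set $\varrho=\vartheta\rho_k$. Choose $Q$ in \eqref{CZ} equal to $Q^k$ near the support of $\vartheta$. Testing \eqref{FP} with $\vartheta\psi$ and using Step 1, we get
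\[
\bigg|\int_{R(0,L)}\varrho\,P\psi\,dt\,dy\bigg|\le c\|\psi\|_{W^{0,1}_{r'}}
\]
for smooth $\psi$, and by density for all $\psi\in W^{1,2}_{r'}(R(0,L))$. For $0\ne\xi\in\R^d$, let $\delta_\xi\psi=|\xi|^{-1}(\psi(\cdot,\cdot+\xi)-\psi)$. Since $Q$ is Lipschitz,
\[
\|\delta_\xi P\psi-P\delta_\xi\psi\|_{L^{r'}}+\|\delta_\xi\psi\|_{W^{0,1}_{r'}}\le c\|\psi\|_{W^{1,2}_{r'}} .
\]
Hence, for $g$ and $\psi$ as in \eqref{CZ},
\[
\bigg|\int_{R(0,L)}g\,\delta_{-\xi}\varrho\,dt\,dy\bigg|=\bigg|\int_{R(0,L)}\varrho\,\delta_\xi P\psi\,dt\,dy\bigg|\le c\|\psi\|_{W^{1,2}_{r'}}\le c\|g\|_{L^{r'}},
\]
with $c$ independent of $\xi$. So the difference quotients of $\varrho$ are bounded in $L^r$, and $\nabla\rho_k\in L^r_{\rm loc}(R(0,\infty))$. Now \eqref{FP} reads
\begin{equation}\label{FP2}
D_t\rho_k=\dv(Q^k\nabla\rho_k-\rho_kb^k)-\sum_{j=1}^mv_{jk}\rho_j,
\end{equation}
which shows that $\rho_k\in\mathcal H^{r,1}(R_n(a,b))$ for all $n\in\N$ and $0<a<b<\infty$.

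{\it Step 4: continuity.} Take $r>d+2$. By \eqref{FP2}, $(D_t-\Delta)\varrho=f_0+\sum_{i=1}^dD_if_i$ with compactly supported $f_0,\ldots,f_d\in L^r(\R^{1+d})$. Hence $\varrho=\Gamma*f_0+\sum_iD_i\Gamma*f_i$, where $\Gamma$ is the fundamental solution of the heat equation. Since $\Gamma$ and $D_i\Gamma$ belong to $L^{r'}_{\rm loc}(\R^{1+d})$, the function $\varrho$ has a continuous version, and so does $\rho_k$. Finally, for $f\in C_c(\R^d)$, the integrals $\int f(y)\rho_k(t,y)dy$ and $\int f(y)p_{hk}(t,x,dy)$ are continuous in $t$ and agree for almost every $t$. They therefore agree for every $t>0$, and we set $p_{hk}(\cdot,x,\cdot)=\rho_k$.
\end{proof}

\end{document}
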